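\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Qn}{\mathcal Q_{\mu,n}}
\newcommand{\Qq}{\mathcal Q_q}
\newcommand{\TV}{\|\Qn-\Qq\|_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}

\title[Exact rates for the rank distribution]{Exact convergence rates for the rank distribution of i.i.d.\ matrices over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Qn$ be the law of the corank of an $n\times(n+m)$ matrix over $\mathbb F_q$ with independent entries of law $\mu$, and let $\Qq$ be the limit law for uniform entries. Fulman and Goldstein determined $\TV$ up to constant factors when $\mu$ is uniform. We find its exact asymptotics, uniformly in $m\ge0$, for every nonuniform $\mu$ for which it tends to zero. For prime $q$ we also prove
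\[
\TV\le C_q\Big(n\mu(0)^{n+m}+n^2\big(\textstyle\sum_x\mu(x)^2\big)^{n+m}\Big)
\]
for all $\mu$, $n$ and $m$, with a matching lower bound when $\mu$ is bounded away from uniform. For sparse matrices we obtain the leading constant down to the threshold for convergence.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the speed at which the rank of a random matrix over a finite field approaches its limit law. Let $F=\mathbb F_q$ with $q=p^f$, let $n\ge1$, $m\ge0$, and put $N=n+m$. Let $M$ be an $n\times N$ matrix whose entries are independent copies of a variable $\xi$ with law $\mu$, and write $\Qn$ for the law of $Q_n=n-\rk M$. For uniform $\mu$, the limit as $n\to\infty$ is the law $\Qq$ with mass function
\[
\pi_k=q^{-k(k+m)}\frac{\eta_\infty}{\eta_k\,\eta_{k+m}},\qquad\text{where }\eta_k=\prod_{i=1}^k(1-q^{-i}).
\]
The main theorem of Fulman and Goldstein \cite{FG} states that for uniform $\mu$ the total variation distance satisfies
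\begin{equation}\label{FG}
\tfrac18q^{-N-1}\le\TV\le3q^{-N-1}.
\end{equation}
Arratia and Earnest \cite{AE} later computed this distance exactly, and it is asymptotic to $\pi_0q^{-N}/(q-1)$. What remains is to remove the hypothesis of uniformity, a direction raised in \cite{FG}. We do so while keeping both the sharpness of \eqref{FG} and its uniformity in $m$.

Call $\mu$ \emph{admissible} if it is not a point mass and is not supported on a set $a+b\mathbb K$ with $\mathbb K$ a proper subfield. This condition is necessary for convergence to $\Qq$; see the end of Section \ref{fixed}. Put
\[
\mu_0=\mu(0),\qquad\rho=\sum_x\mu(x)^2,\qquad\kappa=\#\{a\in F^\times:a\xi\text{ has law }\mu\}.
\]
With $\psi(x)=e^{2\pi i\operatorname{Tr}(x)/p}$, let $\phi(t)=E\psi(t\xi)$, and let $D$ be the additive group $\{t:|\phi(t)|=1\}$. A \emph{maximal pair} is a pair $(S,T)$ of additive subgroups of $F$ that is maximal under inclusion subject to $st\in D$ for all $s\in S$, $t\in T$. Let $\mathcal P$ be the set of maximal pairs other than $(0,F)$ and $(F,0)$, and let $c_{S,T}$ be the average of $\phi(st)$ over $S\times T$. On $D$ the function $\phi$ is a character, so $1/q\le c_{S,T}\le1$. Define
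\begin{equation}\label{lambda}
\begin{split}
\lambda={}&n\mu_0^N+\kappa\binom n2\rho^N+q^{-m}\Big(N\mu_0^n+\kappa\binom N2\rho^n\Big)\\
&+\frac1{q-1}\sum_{(S,T)\in\mathcal P}c_{S,T}\,|S|^n\Big(\frac{|T|}q\Big)^N .
\end{split}
\end{equation}

\begin{theorem}\label{main}
Let $\mu$ be admissible and not uniform. There is $c>0$ such that, as $n\to\infty$ and uniformly in $m\ge0$,
\[
\TV=\pi_0\,\lambda\,\big(1+O(e^{-cn})\big).
\]
More precisely, with $h(k)=\pi_k(q^{k+m}-q^m-1)$,
\[
\sum_{k\ge0}\big|P(Q_n=k)-\pi_k-\lambda h(k)\big|=O(\lambda e^{-cn}).
\]
\end{theorem}

The first line of \eqref{lambda} accounts for zero and proportional rows and columns. The second line vanishes when $D=0$, which is always the case for prime $q$. For example, a square matrix of random signs has distance asymptotic to $2\eta_\infty n^22^{-n}$ modulo any odd prime. Over other fields the second line can dominate. If $\mu$ is uniform on the elements of trace zero in $\mathbb F_8$, then $\mu_0=\rho=1/4$, $D=\mathbb F_2$, and $\mathcal P$ consists of the seven pairs $(s\mathbb F_2,s^{-1}\mathbb F_2)$. For square matrices the distance is then asymptotic to $\eta_\infty2^{-n}$, although zero or proportional rows occur with probability only $O(n^24^{-n})$.

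Our second result holds for every $n$, like \eqref{FG}, and its constants are uniform in $\mu$.

\begin{theorem}\label{unif}
Let $q$ be prime, and put $\Lambda=\min(1,\,n\mu_0^N+n^2\rho^N)$. The following hold for every law $\mu$ on $F$ and all $n\ge1$, $m\ge0$.
\begin{enumerate}
\item[(a)] $\TV\le C_q\Lambda$.
\item[(b)] If $n\ge2$ and $\rho\ge1/q+\delta$ with $\delta>0$, then $\TV\ge c_{q,\delta}\Lambda$, where $c_{q,\delta}>0$.
\item[(c)] If $\mu_0\ge3/4$, then $\TV=\pi_0\big(n\mu_0^N+q^{-m}N\mu_0^n\big)+O_q(n^2\rho^N)$.
\end{enumerate}
\end{theorem}

Part (c) is an asymptotic formula whenever $n\mu_0^N\to0$. Thus for square sparse matrices the distance is asymptotic to $2\eta_\infty n\mu_0^n$ in the whole range in which it tends to zero. In both theorems the field is fixed, and we do not obtain sharp bounds for growing $q$. The constant $C_q$ cannot be taken independent of $q$; see the end of Section \ref{prime}.

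Four lines of earlier work bear on these results. First, universality of the limit is due to Charlap, Rees and Robbins \cite{CRR} and Kahn and Koml\'os \cite{KK}, among others. Sparse matrices are treated in \cite{Ba,BKW,Co}, and Lee \cite{Lee} obtains the sharp threshold for entries that need not be identically distributed. Second, exponential error bounds appear in work of Maples \cite{Ma}, Nguyen and Wood \cite{NW}, and Koenig and Nguyen \cite{KN}. The best explicit rate that we know for general fixed $\mu$ is that of Lvov \cite{Lv}, who works over finite local rings. Over a field, and for fixed $m$, his bound is $(\max(\sqrt\rho,1/p)+o(1))^n$. For prime $q$ and nonuniform $\mu$, Theorem \ref{main} shows that the true base is $\max(\mu_0,\rho)$, which is strictly smaller. Third, our starting point, Fourier analysis of the moments of the kernel, is a standard tool; see Wood \cite{Wo}, and Alekseichuk \cite{Al} for total variation bounds in terms of Fourier coefficients. Grouping frequencies by rank underlies Delsarte's MacWilliams identities \cite{De}, and Gorodetsky \cite{Go} applies it to matrices with entries in intervals. Fourth, in characteristic zero the role of zero and proportional rows is the subject of \cite{Ti,JSS,HSW}. Our proofs do not use those results.

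The paper is arranged as follows. Section \ref{prelim} expands $\Qn$ according to the rank of the Fourier frequencies. The rank one term is governed by $Eq^{Q_n}$, the moment that also drives the Stein's method argument of \cite{FG}. The main task is to bound the other terms for ranks as large as $2\sqrt N$. Section \ref{fixed} does this for fixed $\mu$ and proves Theorem \ref{main}. Section \ref{prime} does it for laws close to a point mass and proves Theorem \ref{unif}.

\section{Preliminaries}\label{prelim}

We write $\|\cdot\|$ for the $\ell^1$ norm of a sequence, $|x|$ for the number of nonzero coordinates of a vector, and $\gb jk$ for the $q$-binomial coefficient, so that $\gb jk\le4q^{k(j-k)}$. Constants in this section depend only on $q$.

Let $g=|\phi|$, and for real $\ell\ge1$ put $z(\ell)=q^{-1}\sum_tg(t)^\ell$. The function $z$ is nonincreasing, log-convex and at least $1/q$, and $z(2)=\rho$ by Parseval's identity. Put $\gamma=z(1)$ and, if $\mu$ is not a point mass, $\theta=\max_{t\notin D}g(t)<1$. Then
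\begin{equation}\label{basic}
\mu_0\le\gamma,\qquad\rho\le\gamma\le1-(1-\theta)/q,\qquad\rho-\gamma^2\ge(1-\theta)^2/(2q),
\end{equation}
the last because $\rho-\gamma^2$ is the variance of $g$. Define
\[
w_r=q^{-rN}\sum_{\rk A=r}\ \prod_{i,j}\phi(A_{ij}),\qquad\Delta=w_1-\frac{q^{-N}}{q-1},
\]
where $A$ ranges over $n\times N$ matrices. Let $w_r^+$ be the same sum with $g$ in place of $\phi$. Factoring $A$ gives
\begin{equation}\label{factor}
|w_r|\le w_r^+\le q^{-rN}\sum\prod_{i,j}g(\ip{x_i}{y_j}),
\end{equation}
summed over tuples $(x_1,\dots,x_n)$ and $(y_1,\dots,y_N)$ that each span $F^r$.

For a vector $x$ and independent copies $\xi_i$ of $\xi$, let $P_x=P(\sum x_i\xi_i=0)=q^{-1}\sum_t\prod_i\phi(tx_i)$. H\"older's inequality gives $P_x\le q^{-1}\sum_t\prod_ig(tx_i)\le z(|x|)$ for $x\ne0$. A rank one matrix has $q-1$ factorizations, so
\begin{equation}\label{w1}
(q-1)w_1=q^{-N}\sum_{x\in F^n\setminus0}\ \sum_{y\in F^N\setminus0}\ \prod_{i,j}\phi(x_iy_j)=\sum_{x\in F^n\setminus0}(P_x^N-q^{-N}).
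\end{equation}
In particular $\Delta=(Eq^{Q_n}-1-q^{-m})/(q-1)$.

Let $e_k$ be the sequence $e_k(j)=(-1)^{k-j}q^{\binom{k-j}2}\gb kj$, supported on $0\le j\le k$. By the $q$-binomial theorem,
\begin{equation}\label{ek}
\|e_k\|=\prod_{i=0}^{k-1}(1+q^i)\le5q^{\binom k2},\qquad\sum_j\gb jie_k(j)=\mathbf 1(i=k).
\end{equation}
Put $b_{k,r}=\gb{n-r}{k-r}q^{-(k-r)N}$ for $r\le k\le n$, and $b_{k,r}=0$ otherwise. Then
\begin{equation}\label{bkr}
q^{\binom k2}b_{k,r}\le4q^{r^2/2-(k-r)^2/2},
\end{equation}
so $h_r=\sum_kb_{k,r}e_k$ satisfies $\|h_r\|\le Cq^{r^2/2}$.

\begin{lemma}\label{expand}
We have $\|h\|=2\pi_0$. For every $K\ge3$ we have $\Qn-\Qq=\Delta h+w_2h_2+\mathcal E$, where
\[
\|\mathcal E\|\le C\Big(q^{-2N}+q^{-N}|w_1|+q^{-(K-2)^2/2}(1+|w_1|+|w_2|)+\sum_{r=3}^Kq^{r^2/2}w_r^+\Big).
\]
\end{lemma}

\begin{proof}
Let $V\subset F^n$ be a subspace of dimension $k$. By Fourier inversion, the probability that all columns of $M$ are orthogonal to $V$ is $q^{-kN}\sum_A\prod\phi(A_{ij})$, summed over the $A$ whose columns lie in $V$. Summing over $V$ gives
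\[
B_k:=E\gb{Q_n}k=\sum_{r\le k}b_{k,r}w_r.
\]
For $y\ge1$, induction on $s$ gives $\sum_{i\le s}(-1)^iq^{\binom i2}\gb yi=(-1)^sq^{\binom{s+1}2}\gb{y-1}s$, and the right side has modulus at most $q^{\binom s2}\gb ys$. As $\gb xk\gb kj=\gb xj\gb{x-j}{k-j}$, we obtain the Bonferroni inequality
\[
\Big|\mathbf 1(x=j)-\sum_{k\le K}\gb xke_k(j)\Big|\le\gb xK|e_K(j)|\qquad(j\le K).
\]
Together with $P(Q_n>K)\le B_K$, this yields $\|\Qn-\sum_{k\le K}B_ke_k\|\le6q^{\binom K2}B_K$. By \eqref{ek} and \eqref{bkr}, the norm of $\Qn-h_0-w_1h_1-w_2h_2$ is therefore bounded by the last two terms in the statement.

It remains to evaluate $h_0$ and $h_1$. Put $\beta_k=q^{-k(k+m)}/\eta_k$ and $\beta_k'=q^m(q^k-1)\beta_k$. Euler's identity gives
\[
\sum_kx^kq^{-k^2}\eta_k^{-1}e_k(j)=x^jq^{-j^2}\eta_j^{-1}\prod_{i>j}(1-xq^{-i}).
\]
Taking $x=q^{-m}$ and $x=q^{1-m}$ shows that
\begin{equation}\label{hsum}
\Qq=\sum_k\beta_ke_k,\qquad h=\sum_{k\ge1}\beta'_ke_k .
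\end{equation}
Hence $\sum_jh(j)=0$ by \eqref{ek}. Since $h(0)=-\pi_0$ and $h(j)\ge0$ for $j\ge1$, we get $\|h\|=2\pi_0$. Finally,
\begin{align*}
b_{k,0}&=\beta_k\prod_{i=0}^{k-1}(1-q^{i-n})=\beta_k-\frac{q^{-N}}{q-1}\beta_k'+O(\beta_kq^{2k-2n}),\\
b_{k,1}&=\beta'_k\prod_{i=1}^{k-1}(1-q^{i-n})=\beta_k'+O(\beta'_kq^{k-n}),
\end{align*}
with no error when $k\le1$. Summing against $e_k$ gives $\|h_0-\Qq+q^{-N}h/(q-1)\|\le Cq^{-2N}$ and $\|h_1-h\|\le Cq^{-N}$.
\end{proof}

\section{Matrices with a fixed entry distribution}\label{fixed}

Throughout this section $\mu$ is admissible. Put
\[
\sigma=\max_{(S,T)\in\mathcal P}|S|^n(|T|/q)^N,
\]
with $\sigma=0$ if $\mathcal P$ is empty, that is, if $D=0$. Our first lemma is the only place where subfields enter.

\begin{lemma}\label{alg}
Let $d\ge1$, and let $S,T$ be additive subgroups of $F^d$ that each span $F^d$ over $F$ and satisfy $\ip ST\subset D$. Then $|S|^n(|T|/q^d)^N\le\sigma p^{-(d-1)N/2}$.
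\end{lemma}

\begin{proof}
First let $X,Y$ be additive subgroups of $F$ with $XY\subset D$. Let $H\neq0$ be the group generated by the differences of points in the support of $\mu$. Then $D$ is the annihilator of $H$ for the pairing $\psi(xy)$. So for each $a\in H$ the group $aX$ lies in the annihilator of $Y$, whence $|X||Y|\le q$. If equality holds, then $aX$ is the same group for all nonzero $a\in H$, so $H$ lies in a multiple of the subfield $\{b:bX\subset X\}$. By admissibility this subfield is $F$, so $X=F$ or $Y=F$. Thus $\omega(X,Y)=(|X||Y|/q)^n(|Y|/q)^m$ is always at most $1$, and is at most $p^{-N}$ if neither group is $F$.

Now suppose $|S|\le|T|$. Choose coordinates in which $S$ contains the standard basis, and use the dual coordinates for $T$. Put
\[
S_i=\{x_i:x\in S,\ x_j=0\text{ for }j>i\},\qquad T_i=\{y_i:y\in T,\ y_j=0\text{ for }j<i\}.
\]
Then $S_iT_i\subset D$, $|S|=\prod|S_i|$ and $|T|=\prod|T_i|$, so the quantity to be bounded is $\prod_i\omega(S_i,T_i)$. Every $S_i$ is nonzero, so no $T_i$ equals $F$. Also $T_1\ne0$ because $T$ spans. Hence $\omega(S_1,T_1)\le\sigma$ and $|S_1||T_1|<q$. It follows that $|S|^2\le|S||T|<q^d$, so at most $(d-1)/2$ of the $S_i$ equal $F$. Therefore $\omega(S_i,T_i)\le p^{-N}$ for at least $(d-1)/2$ indices $i\ge2$. If $|T|<|S|$, choose the basis in $T$ and argue in the same way.
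\end{proof}

\begin{prop}\label{high}
Suppose $\theta\le\theta_0<1$. There are $c>0$ and $N_0$, depending only on $q$ and $\theta_0$, such that for $N\ge N_0$ and $2\le r\le2\sqrt N+3$,
\[
q^{r^2/2}w_r^+\le(\rho^N+\sigma)e^{-crN}.
\]
\end{prop}

\begin{proof}
We use the following observation. Let $u_1,\dots,u_r$ be a basis of $F^r$ and $U$ a subspace of dimension $k$. Some $k$ of the forms $\ip{u_i}\cdot$ are independent on $U$, so
\begin{equation}\label{avg}
\text{the average of }\textstyle\prod_ig(\ip{u_i}y)\text{ over any coset of $U$ is at most }\gamma^k.
\end{equation}
For $X\subset F^r$ write $X^\circ=\{y:\ip Xy\subset D\}$.

Let $L=\lceil\log N\rceil$ and consider a term of \eqref{factor}. Let $I_0$ index an $F$-basis among the $x_i$, and let $J$ index an $F$-basis among the $y_j$. For $l=1,\dots,L$ in turn, let $S_l$ be the additive group generated by the $x_i$ with $i\notin I_0\cup\dots\cup I_{l-1}$, and let $I_l$ index an $\mathbb F_p$-basis of $S_l$ among these vectors. Then $S_1\supset\dots\supset S_L$ and $|I_l|\le rf$. Put $I=\bigcup_{l\ge0}I_l$, $T=S_L^\circ$ and $S=T^\circ$. Then $T=S^\circ$, and $x_i\in S$ for $i\notin I$.

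The sets $I_l$ and $J$ and the vectors that they index can be chosen in $(Nq^r)^{O(rL)}=e^{o(rN)}$ ways. We fix them, and keep only the factors with $i\notin I$, $j\in J$ and those with $i\in I$, $j\notin J$. The sum over the remaining vectors then factors.

Let $a$ and $b$ be the dimensions of the spans $FS$ and $FT$. The group $S$ contains the subspace $(FT)^\perp$ of dimension $r-b$, so by \eqref{avg} the sum over each remaining $x_i$ is at most $|S|\gamma^{r-b}$. Similarly $T\supset(FS)^\perp$. So with $G_l(y)=\prod_{i\in I_l}g(\ip{x_i}y)$, the sum of $G_0$ over any coset of $T$ is at most $|T|\gamma^{r-a}$.

For $l\ge1$, each fibre of the map $y\mapsto(\ip{x_i}y+D)_{i\in I_l}$ is a coset of $S_l^\circ\subset T$. On the fibre over a point with $k$ nonzero coordinates we have $G_l\le\theta^k$. Hence the sum over each remaining $y_j$ is
\[
\sum_yG_0G_1\cdots G_L\le\frac1L\sum_{l=1}^L\sum_yG_0G_l^L\le|T|\gamma^{r-a}(1+q\theta^L)^{rf}.
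\]
Both $|S|\gamma^{r-b}$ and $|T|\gamma^{r-a}$ are at least $1$, since $q\gamma\ge1$. As $\theta^L\to0$, we conclude that
\[
w_r^+\le e^{o(rN)}\max_{S,T}\ q^{-rN}\big(|S|\gamma^{r-b}\big)^n\big(|T|\gamma^{r-a}\big)^N .
\]

The spaces $FS/(FT)^\perp$ and $FT/(FS)^\perp$ are dual to each other and have dimension $d=a+b-r$. They are spanned by the images $S'$ and $T'$ of $S$ and $T$. We have $|S|=q^{r-b}|S'|$ and $|T|=q^{r-a}|T'|$. Since $n\le N$ and $q\gamma\ge1$, the expression being maximized is at most
\[
\gamma^{(r-d)N}|S'|^n(|T'|/q^d)^N.
\]
If $d=0$, this is at most $\rho^N(\gamma^2/\rho)^{rN/2}$. If $d\ge1$, it is at most $\sigma\max(\gamma,p^{-1/2})^{(r-1)N}$ by Lemma \ref{alg}. The claim follows from \eqref{basic} and $q^{r^2/2}=e^{o(rN)}$.
\end{proof}

Taking $K=\lceil2\sqrt N\rceil+2$ in Lemma \ref{expand}, we obtain for $N\ge N_0$
\begin{equation}\label{dense}
\|\Qn-\Qq-\Delta h\|\le Ce^{-cN}(\rho^N+\sigma+|\Delta|),
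\end{equation}
with constants depending only on $q$ and $\theta_0$. We next compute $\Delta$.

\begin{prop}\label{first}
If $\mu$ is not uniform, then $\Delta=\lambda(1+O(e^{-cn}))$ uniformly in $m\ge0$.
\end{prop}

\begin{proof}
Call a quantity negligible if it is $O(\lambda e^{-cn})$ for some $c>0$. We have $\rho>1/q$, so $q^{-N}$ is negligible, and it suffices to estimate the sums in \eqref{w1}. With $\tau=\max(\mu_0,\rho)$, the column terms of \eqref{lambda} are $O(N^2(q\tau)^{-m}\tau^N)$.

For $(S,T)\in\mathcal P$ and $(x,y)\in S^n\times T^N$ we have $\prod\phi(x_iy_j)=\phi(\sum x_i\sum y_j)$. Thus
\begin{equation}\label{core}
q^{-N}\sum_{S^n\times T^N}\prod_{i,j}\phi(x_iy_j)=c_{S,T}|S|^n(|T|/q)^N,
\end{equation}
and the terms with $x=0$ or $y=0$ contribute $O(p^{-n}\sigma)$. If $(S',T')$ is any other maximal pair, then $S\not\subset S'$ or $T\not\subset T'$, so
\begin{equation}\label{overlap}
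q^{-N}|S\cap S'|^n|T\cap T'|^N\le p^{-n}\sigma.
\end{equation}

\emph{Case $\theta=0$.} The nonzero terms of the double sum in \eqref{w1} lie in $\bigcup_{\mathcal P}S^n\times T^N$. By \eqref{core} and \eqref{overlap}, $w_1$ equals the second line of \eqref{lambda} up to a negligible error. Moreover $\mu_0\le\gamma=\rho=|D|/q$, and the pair $(\mathbb F_p,D)$ shows that $\sigma\ge p^n\rho^N$. So the first line of \eqref{lambda} is negligible.

From now on $\theta>0$, so that $z(3)<\rho$. If $|x|=1$, then $P_x=\mu_0$. If $|x|=2$, then $P_x\le\rho$ by the Cauchy--Schwarz inequality, with equality for exactly $(q-1)\kappa\binom n2$ vectors. Choose $\rho_1\in[z(3),\rho)$ that bounds $P_x$ for the other vectors of weight two. Then for any set $\mathcal X$ of nonzero vectors containing those of weight one and two,
\begin{equation}\label{rows}
\sum_{x\in\mathcal X}(P_x^N-q^{-N})=(q-1)\Big(n\mu_0^N+\kappa\binom n2\rho^N\Big)+O(|\mathcal X|\rho_1^N).
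\end{equation}

\emph{Case $N\ge C_0n$, with $C_0$ large.} Take $\mathcal X=F^n\setminus0$. The error $q^n\rho_1^N$ is negligible. So is $\sigma$, because $|T|/q\le|D|/q\le\rho_1$. So are the column terms of \eqref{lambda}, because $m\ge N/2$.

\emph{Case $N<C_0n$.} Let $L=n^{2/3}$. For each maximal pair, including $(0,F)$ and $(F,0)$, let $\mathcal N_{S,T}$ be the set of pairs of nonzero vectors $(x,y)$ such that at most $qL$ coordinates of $x$ lie outside $S$ and at most $qL$ coordinates of $y$ lie outside $T$. The exceptional positions and values can be chosen in $e^{o(n)}$ ways.

If $(x,y)$ lies in none of these sets, then $st\notin D$ for some values $s$ and $t$ taken at least $L$ times by $x$ and $y$ respectively. Such terms contribute at most $q^n\theta^{L^2}$ to \eqref{w1}, which is negligible. The intersection of two of the sets contributes at most $e^{o(n)}(p^{-n}\sigma+q^{-N})$, by \eqref{overlap}. We may therefore sum over each $\mathcal N_{S,T}$ separately.

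Let $(S,T)\in\mathcal P$. If some $x_i\notin S$, then maximality gives $\sum_{t\in T}g(x_it)\le|T|-1+\theta$. Such terms contribute at most $e^{o(n)}q^{-N}|S|^n(|T|-1+\theta)^N$, which is negligible. The same holds for the terms with some $y_j\notin T$. What remains is \eqref{core}.

The set $\mathcal N_{0,F}$ contributes \eqref{rows} with $\mathcal X=\{x:1\le|x|\le qL\}$, and here $|\mathcal X|=e^{o(n)}$. By symmetry, $\mathcal N_{F,0}$ contributes $q-1$ times the column terms of \eqref{lambda}, with error $e^{o(n)}q^{-m}\rho_1^n\le e^{o(n)}\rho_1^N$. Both errors are negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\rho^N+\sigma=O(\lambda)$, the second assertion follows from \eqref{dense} and Proposition \ref{first}. The first follows from the second because $\|h\|=2\pi_0$.
\end{proof}

\begin{remark}
Admissibility cannot be dropped. This is clear for a point mass. Otherwise, let $\mu$ be supported on $a+b\mathbb K$ with $\mathbb K\ne F$ minimal. Then $(\xi-a)/b$ is admissible over $\mathbb K$, and subtracting $a$ from every entry changes the rank by at most one. By Theorem \ref{main} or \eqref{FG} over $\mathbb K$, for fixed $m$ we get $\liminf_n P(Q_n\ge k)\ge c|\mathbb K|^{-(k+1)(k+1+m)}$. For large $k$ this exceeds the corresponding tail of $\Qq$.
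\end{remark}

\section{Sparse and general matrices over prime fields}\label{prime}

In this section $q$ is prime, and constants depend only on $q$ unless stated otherwise. Put $\alpha=1-\gamma$ and $\eps=n\gamma^N$, so that $\eps^2\le n^2\rho^N$. For $t\ne0$ and an independent copy $\xi'$ of $\xi$,
\[
1-g(t)^2=E\big[1-\cos\big(2\pi t(\xi-\xi')/q\big)\big]\ge8q^{-2}(1-\rho).
\]
Since $\rho\le\gamma$, and since $1-g$ has average $\alpha$,
\begin{equation}\label{gap}
1-q\alpha\le g(t)\le1-4q^{-2}\alpha\qquad(t\ne0).
\end{equation}
We choose a small constant $\alpha_0$ and then a small constant $\eps_0$. Until the proof of Theorem \ref{unif} we assume that
\begin{equation}\label{standing}
n^2\rho^N\le\eps_0^2 .
\end{equation}
Then $\eps\le\eps_0$, $N$ is large, $\mu$ is admissible and $\sigma=0$. If $\alpha>\alpha_0$, then $\theta$ is bounded away from $1$ and \eqref{dense} applies. So the main work concerns small $\alpha$.

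\subsection{Laws close to a point mass}
In this subsection $\alpha\le\alpha_0$. Put
\[
d=N\log(1/\gamma)=\log(n/\eps),\qquad L=\lceil Nd^{-3/4}\rceil,\qquad K=\Big\lceil3\sqrt{\log_q(1/\eps)}\Big\rceil+2 .
\]
Then $d$ is large, $\alpha N\le d\le2\alpha N$, $K=O(\sqrt d)$ and $q^K\le\eps^{-1/100}$. Also $q\gamma\ge q\rho\ge3/2$. By \eqref{gap} we have $\theta^L\le\exp(-cd^{1/4})$, so
\begin{equation}\label{zeta}
(qz(L))^K\le e^\zeta,\qquad\text{where }\zeta=d^{-5}.
\end{equation}
The function $Y=-\log g$ takes values in $[0,2q\alpha]$, and by Jensen's inequality its average is at least $d/N$.

The first lemma separates the directions that are well covered by a tuple of vectors from those that are not. Its proof combines a Harder--Narasimhan filtration with the H\"older argument familiar from Brascamp--Lieb inequalities. We use Edmonds' theorem \cite{Ed}: a finite family of vectors is a union of $k$ independent subfamilies if every subfamily $X$ satisfies $|X|\le k\rk X$.

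\begin{lemma}\label{HN}
Let $x_1,\dots,x_n$ span $F^r$. There are a subspace $S$, of dimension $s$ say, and integers $\ell_1,\dots,\ell_{r-s}\in[1,L]$ with sum $\#\{i:x_i\notin S\}$, such that
\begin{enumerate}
\item[(i)] the average of $\prod_{x_i\notin S}g(\ip{x_i}y)$ over any coset of $S^\perp$ is at most $\prod_kz(\ell_k)$;
\item[(ii)] the average of $\prod_{x_i\in S}g(\ip{x_i}y)$ over $F^r$ is at most $z(L)^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build a chain of subspaces $0=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_k=F^r$ by choosing each $U_j$ to maximize $\tau_j=n_j/a_j$. Here $a_j=\dim U_j/U_{j-1}$, and $n_j$ is the size of the block $I_j=\{i:x_i\in U_j\setminus U_{j-1}\}$. Then $\tau_1\ge\dots\ge\tau_k\ge1$.

By maximality, every subset of $I_j$ has size at most $\tau_j$ times its rank modulo $U_{j-1}$. Applying Edmonds' theorem to $a_j$ copies of the block gives $n_j$ bases of $U_j/U_{j-1}$ that use each index of $I_j$ exactly $a_j$ times. On a coset of $U_{j-1}^\perp$, the forms $\ip{x_i}\cdot$ in any one of these bases are independent and uniform. So by H\"older's inequality the average of $G_j(y)=\prod_{i\in I_j}g(\ip{x_i}y)$ over that coset is at most $z(\tau_j)^{a_j}$. The function $G_j$ is invariant under $U_j^\perp$, so these bounds can be applied successively, starting from the largest $j$.

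Let $S$ be the last $U_j$ with $\tau_j\ge L$, or $S=0$ if there is none. Then (ii) follows because $z$ is nonincreasing. For each later block, write $n_j$ as a sum of $a_j$ integers equal to $\lfloor\tau_j\rfloor$ or $\lceil\tau_j\rceil$, and take these as the $\ell$'s. Then (i) follows by log-convexity of $z$.
\end{proof}

\begin{lemma}\label{small}
For $1\le r\le K$ we have $\sum_{\ell=1}^L\binom n\ell q^{r\ell}z(\ell)^N\le Cq^r\eps$, and the terms with $\ell\ge3$ have sum at most $\eps^2$.
\end{lemma}

\begin{proof}
The term $\ell=1$ equals $q^r\eps$. Hoeffding's lemma \cite{Ho}, applied to $Y$, gives $z(\ell)\le\gamma^\ell\exp(q^2\alpha^2\ell^2/2)$. If $\ell\le1/(\alpha^2N)$, the $\ell$th term is therefore at most $(Cq^r\eps)^\ell\le\eps^{0.8\ell}$.

If $1/(\alpha^2N)<\ell\le1/(5q^2\alpha)$, then $z(\ell)^N\le e^{-0.9d\ell}$ and $\binom n\ell\le(ed^2)^\ell$. The term is again at most $\eps^{0.8\ell}$.

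If $\ell>1/(5q^2\alpha)$, then $z(\ell)\le e^{-c}$ by \eqref{gap}, with $c$ independent of $\alpha_0$. Since $\sum_{\ell\le L}\binom n\ell q^{r\ell}\le\exp(O(Nd^{-1/4}))$, these terms have sum at most $e^{-cN/2}\le\gamma^{3N}\le\eps^3$.
\end{proof}

\begin{lemma}\label{large}
Let $1\le s\le K$ and $n'\le n$. Let $x_1,\dots,x_{n'}\in F^s$ be random, with all coordinates independent and each taking every value with probability at least $(1-2q\alpha)/q$. Put $Z=\sum_{y\in F^s}\prod_ig(\ip{x_i}y)$. Then
\[
E\big[Z^N\mathbf 1(Z\le e^\zeta)\big]\le C(5/4)^{N-n'}.
\]
\end{lemma}

\begin{proof}
The bound $Z^N\le e^{N\zeta}$ suffices if $N\le d^5$ or if $N-n'\ge N/d$. So assume that $N>d^5$ and $n'>N(1-1/d)$.

For $y\ne0$, the variables $\ip{x_i}y$ are independent and take every value with probability at least $(1-2q\alpha)/q$. Hence $\sum_iY(\ip{x_i}y)$ has mean at least $(1-2q\alpha)(d-1)\ge d-2$. By Hoeffding's inequality, it is less than $d-3$ with probability at most $\exp(-N/(2q^2d^2))$. The event that this happens for some $y\neq0$ contributes at most $q^s\exp(N\zeta-N/(2q^2d^2))\le1$ to the expectation. Outside that event, $N(Z-1)\le Nq^se^{3-d}\le2e^3q^s\eps\le1$, so $Z^N\le e$.
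\end{proof}

\begin{prop}\label{sparse}
For $1\le r\le K$ we have $w_r^+\le(Cq^{2r}\eps)^r$.
\end{prop}

\begin{proof}
Apply Lemma \ref{HN} to each tuple $(x_i)$ in \eqref{factor}. Fix $S$, the $\ell_k$, the set $I=\{i:x_i\notin S\}$ and the vectors it indexes, and put $n'=n-|I|$. Let $\bar y_j$ be the restriction of $\ip\cdot{y_j}$ to $S$. These restrictions span the dual of $S$. The factors with $i\notin I$ depend on $y_j$ only through $\bar y_j$. By (i), summing the factors with $i\in I$ over all $(y_j)$ with given restrictions yields at most $\prod_k(qz(\ell_k))^N$.

Suppose $s\ge1$. By (ii) and \eqref{zeta}, the $n'$ vectors in $S$ satisfy $Z\le e^\zeta$, in the notation of Lemma \ref{large}. Choose $s$ indices $j$ and values $\bar y_j$ for them that form a basis, in at most $(Nq^s)^s$ ways. The sum over the other $\bar y_j$ is at most $Z^N$. As a function of $(x_i)_{i\notin I}$, the product of the factors with the chosen $j$ is $(q\gamma)^{sn'}$ times a probability mass function. Under this law the coordinates $\ip{x_i}{\bar y_j}$ are independent, with mass function $g/(q\gamma)$. By Lemma \ref{large}, $q^{-sN}$ times the sum over $(x_i)_{i\notin I}$ and $(\bar y_j)$ is at most
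\[
C\Big(q^sN\gamma^N(q\gamma)^{-(N-n')}\Big)^s(5/4)^{N-n'}\le(Cq^s\eps)^s .
\]
Here we used $q\gamma\ge3/2$ and $N/n\le C(6/5)^{N-n'}$. When $s=0$ the corresponding factor is $1$.

There are at most $q^{r^2}$ subspaces $S$. Given the $\ell_k$, the set $I$ and its vectors can be chosen in at most $\prod_k\binom n{\ell_k}q^{r\ell_k}$ ways. By Lemma \ref{small}, we obtain $w_r^+\le q^{r^2}\max_s(Cq^r\eps)^{r-s}(Cq^s\eps)^s$.
\end{proof}

Since $q^{-N}\le\eps^3$ and $q^{-(K-2)^2/2}\le\eps^4$, Lemma \ref{expand} and Proposition \ref{sparse} give
\begin{equation}\label{sparseexp}
\Qn-\Qq=\Delta h+w_2h_2+\mathcal E,\qquad|w_2|\le C\eps^2,\quad\|\mathcal E\|\le C\eps^{5/2}.
\end{equation}

\subsection{Arbitrary laws}
We keep the assumption \eqref{standing} but allow any $\alpha$. Put $v=q\mu_0$.

\begin{lemma}\label{mom}
We have $q^Nw_1=n(v^N-1)+N\big(v^n-1-n(v-1)\big)+O(n^2(q\rho)^N)$.
\end{lemma}

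\begin{proof}
The two main terms are the contributions to \eqref{w1} of $|x|=1$, and of $|y|=1$ with $|x|\ge2$. Put $Z_x=\sum_t\prod_ig(tx_i)\le qz(|x|)$. For fixed $x$, the terms with $|y|\ge2$ have total modulus
\[
Z_x^N-1-N(Z_x-1)\le Z_x^N\min\big(1,N^2(Z_x-1)^2\big).
\]
Now $(Z_x-1)^2\le q\sum_{t\ne0}\prod_ig(tx_i)^2$, and $Z_{tx}=Z_x$ for $t\neq0$. So for any $L\ge3$ the error is at most
\begin{equation}\label{err}
\sum_{\ell=2}^{L-1}\binom n\ell q^\ell(qz(\ell))^N+q^2N^2\sum_{|x|\ge L}Z_x^N\prod_ig(x_i)^2 .
\end{equation}
The term $\ell=2$ is $O(n^2(q\rho)^N)$.

If $\alpha\le\alpha_0$, take $L$ as in the previous subsection. The terms with $\ell\ge3$ have sum at most $q^N\eps^2$ by Lemma \ref{small}. For the second sum use \eqref{zeta} and Lemma \ref{large}, with $s=1$ and mass function $g^2/(q\rho)$. This bounds it by $CN^2(q\rho)^n(5/4)^m\le Cn^2(q\rho)^N$.

If $\alpha>\alpha_0$, let $L\ge3$ be minimal with $\theta^L\le1/N$. Then $L=O(\log N)$, and $Z_x^N\le e^q$ for $|x|\ge L$. For $n\ge2$ and $\ell\ge2$ we have $\binom n\ell/\binom n2\le\binom N\ell/\binom N2$. So the second sum in \eqref{err} is at most
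\[
CN^2\sum_{\ell\ge2}\binom n\ell(q\rho-1)^\ell\le Cn^2(q\rho)^N.
\]
If $L>3$, then $\theta>N^{-1/3}$, and $\rho-z(3)\ge\theta^2(1-\theta)/q$ gives $(z(3)/\rho)^N\le\exp(-cN^{1/3})$. This outweighs the factor $L(qn)^L$ arising from the terms with $\ell\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
\emph{Parts (a) and (c).} If \eqref{standing} fails, then (a) is trivial. So is (c), since for $\mu_0\ge3/4$ its main term is $O(n\mu_0^N)=O((n^2\rho^N)^{1/2})$. So assume \eqref{standing}.

If $v\ge1$, then $0\le N(v^n-1-n(v-1))\le n(v^N-1)$ by convexity. If $v<1$, then
\[
0\le N\big(v^n-1-n(v-1)\big)\le Nn^2(v-1)^2\le qn^2N(q\rho-1)\le qn^2(q\rho)^N.
\]
Thus $|\Delta|\le C\Lambda$ by Lemma \ref{mom}. Note that $\Lambda\le 1$, so $q^{-N}|w_1|=O(\rho^N)$. Lemma \ref{expand} with Proposition \ref{high}, or \eqref{sparseexp} when $\alpha\le\alpha_0$, now gives
\[
\TV=\pi_0|\Delta|+O(n^2\rho^N).
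\]
This proves (a). If $\mu_0\ge3/4$, then $q\rho\ge9/8$, and Lemma \ref{mom} becomes $\Delta=n\mu_0^N+q^{-m}N\mu_0^n+O(n^2\rho^N)$. This proves (c).

\emph{Part (b).} Here $\eps_0$ and the constants may also depend on $\delta$. First assume \eqref{standing}. Write $qP_x=1+a_x$. Then $\sum_{x\ne0}a_x=(q-1)(v^n-1)\ge1-q$, and $(1+a_x)^N-1-Na_x\ge0$ for every $x$. In \eqref{w1}, keep the latter expression only for the vectors of weight one and the vectors of weight two with coordinate sum zero. Since $N$ is large, this gives
\[
\Delta\ge n\mu_0^N+\binom n2\rho^N-Cn^2Nq^{-N}\ge\Lambda/5.
\]
If $\alpha>\alpha_0$, then (b) follows from \eqref{dense}.

If $\alpha\le\alpha_0$, the term $w_2h_2$ in \eqref{sparseexp} may be of order $\Lambda$, and we remove it with the test function $G(j)=\gb j1\mathbf 1(j\le J)$. By \eqref{ek}, $\ip G{e_k}=\mathbf 1(k=1)$ for $k\le J$, and $\ip G{e_k}=O(q^{J+\binom k2})$ for $k>J$. By \eqref{bkr} and \eqref{hsum}, it follows that $\ip Gh\to1$ and $\ip G{h_2}\to0$ as $J\to\infty$, uniformly in $n$ and $m$. Fix $J$ large and then $\eps_0$ small. As $\eps^2\le\Lambda$, \eqref{sparseexp} gives $\ip G{\Qn-\Qq}\ge\Lambda/10$. Since $0\le G\le q^J$, (b) follows.

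Finally suppose that \eqref{standing} fails. We show that the distance is bounded below. It is at least $\pi_{n+1}$, which suffices when $N$ is bounded, so let $N$ be large. Let $a\ge\rho$ be the largest point mass of $\mu$. Then $1-a=O(N^{-1}\log N)$, so $\rho^N\le(a^2+(1-a)^2)^N\le2a^{2N}$, and $na^N\ge\eps_0/2$. The number $R$ of rows consisting entirely of the most likely value is binomial with mean $na^N$, and $Q_n\ge R-1$. Hence for $2\le k\le n$,
\[
\TV\ge P(R\ge k)-\sum_{j\ge k-1}\pi_j\ge\frac12\Big(\frac{\eps_0}{2k}\Big)^k-Cq^{-(k-1)(k-1+m)}.
\]
For a large constant $k=k_0$ the right side is bounded below, uniformly in $m$. This settles $n\ge k_0$. If $n<k_0$, then $m$ is large and we take $k=2$.
\end{proof}

We end with three comments on Theorem \ref{unif}.

\begin{itemize}
\item To see that (c) is an asymptotic formula when $n\mu_0^N\to0$, put $a=1-\mu_0$, so that $\rho\le\mu_0^2+a^2$. The ratio $n^2\rho^N/(n\mu_0^N)$ is at most $e^2n\mu_0^N$ if $a^2N\le1$, and at most $N(1-2a/3)^N\le Ne^{-2\sqrt N/3}$ otherwise.

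\item Primality was used only to obtain \eqref{gap}. After adjusting the constants, the proof applies over any $\mathbb F_q$ to the laws with $1-g(t)\ge\tau(1-\rho)$ for all $t\ne0$, where $\tau>0$ is fixed. This includes the classical sparse model, in which all nonzero values are equally likely. The example over $\mathbb F_8$ shows that some such condition is needed.

\item The constant $C_q$ must grow at least like $\log q$. Take $n=N=2$ and $\mu$ uniform on $\{1,\dots,k\}$, with $k=\lfloor\sqrt q\rfloor$. The equation $ad=bc$ has at least $c_0k^2\log k$ integer solutions in this set, for an absolute $c_0>0$. So $P(Q_2\ge1)\ge c_0k^{-2}\log k$, while $1-\pi_0\le2/q$ and $\Lambda\le4/k^2$.
\end{itemize}

\end{document}
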